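\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Conservative parallel simulation on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the standard model of conservative parallel simulation, in which a processor advances its local time only when no neighbor is behind it. Korniss, Novotny, Guclu, Toroczkai and Rikvold asked in 2003 whether giving fixed random links to a small fraction $q$ of the processors keeps the local times together. We prove that it does, for every $q>0$ and on tori of every dimension $d$, and that the steady-state variance of the local times has exact order $q^{-2/d}$. The accompanying loss of utilization does not vanish as $q\to0$. For a ring with independent shortcuts we determine the many processors limit exactly. The utilization tends to zero, contrary to what simulations had suggested, and the centered local times converge, with all their moments, to a distribution given by a planar differential equation. For sparse shortcuts this distribution is asymptotically logistic.

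\vspace{4mm}
\noindent {\em Keywords:} Parallel discrete-event simulation, virtual time horizon, small-world networks, ballistic deposition, first-passage percolation, rare regions.
\end{abstract}

\section{Introduction}

Discrete-event models of magnets, epidemics and communication systems are often too large for one computer, and are simulated by dividing their components among many processors. Each processor keeps its own clock, called its local time. A {\em conservative} scheme protects causality by letting a processor execute its next event only when none of its neighbors has an earlier event pending. Such a scheme is fully scalable if two requirements hold as the number $N$ of processors grows: 1) the fraction of busy processors, or {\em utilization}, stays away from zero; 2) the standard deviation of the local times, or {\em width}, stays bounded. The second requirement matters because data produced by fast processors must be stored until the slow ones catch up.

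Simulations on a ring show that the first requirement holds and the second fails \cite{KTNR}. Korniss et al.~\cite{KNGTR} proposed to repair this by adding fixed random links between processors. They asked in particular whether it is enough to give such links to a small fraction $q$ of the processors, and their experiments with $q=0.1$ suggested that it is. Ziganurova and Shchur \cite{ZS} later simulated a ring with randomly added edges. They concluded that both requirements hold, and that the loss of utilization is a power of the density of added edges. To our knowledge, no bound on the width that is uniform in $N$ has been proved for any of these networks.

In this paper we answer the question of \cite{KNGTR}. On a $d$-dimensional torus with a fraction $q$ of linked processors, both requirements hold for every $q>0$, and the squared width is of order $q^{-2/d}$. Sparse links are nevertheless expensive. In the many processors limit, the utilization falls below that of the lattice by at least a constant that does not depend on $q$.

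For a ring in which every pair of processors is joined with probability $\lambda/N$ we obtain the limit itself. The utilization converges to zero, while the steady-state distribution of the centered local times converges to the unique mean zero solution $F_\lambda$ of
\begin{equation}\label{eq:fixed}
1-F(r)=E\left[\exp\left(-\lambda\sum_{j\in\Z}F(r-D_j)\right)\right],\qquad r\in\mathbb{R}.
\end{equation}
Here $\{\omega_j\}_{j\in\Z}$ are i.i.d.~exponential random variables with mean one, and $D_j$ is the sum of the $\omega_i$ with $i$ between $0$ and $j$, both included. Equation \eqref{eq:fixed} reduces to a pair of ordinary differential equations, and the limiting squared width satisfies
\[
\operatorname{Var}(F_\lambda)\sim\frac{\pi^2}{12\lambda^2},\qquad \lambda\to0.
\]
Both results rest on an exact representation, valid on every finite network: at each step, the local times are first-passage times from the set of busy processors, computed with i.i.d.~exponential weights.

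\subsection{Growing surfaces and the linear theory}

The profile of local times, known as the {\em time horizon}, is a growing random surface. Its inverse function is the height in ballistic deposition, as explained in Section~\ref{S.Pred}. The usual way to study it on a small-world network is to replace the dynamics by a linear stochastic heat equation \cite{KNGTR,GKNTR}. For a ring with sparse shortcuts this approximation gives a squared width of order $1/\lambda$ \cite{KHK}.

Our results show that the approximation is right about boundedness and wrong about the order. All processors in a connected network advance at the same long-run rate, and this rate is limited by rare, densely linked regions. A stretch without links can keep to the lower rate only if the horizon has a slope of order one along it. The width is therefore proportional to the distance between links, instead of its square root.

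\subsection{Related Literature}

Three lines of work are close to ours.

\begin{enumerate}
\item {\bf Scalability of conservative simulation.} The update rule is due to Lubachevsky \cite{Lub}. Greenberg, Shenker and Stolyar \cite{GSS} analyzed a mean-field version in which the neighbors are drawn afresh at every attempt. In our setting the links are fixed and the lattice constraints are retained. Numerical studies with fixed links include \cite{KNGTR,GKNTR,ZS}; extreme local times are studied in \cite{GK}, and the design of the network is discussed in \cite{TKNG}. Several of these papers mainly concern a scheme in which the random link is consulted with probability $p$ at each step. We treat links that are always consulted, which covers the case $p=1$, the diluted scheme of \cite{KNGTR}, and the update rule of \cite{ZS}. Our results do not cover $p<1$.

\item {\bf Longest chains and ballistic deposition.} Growth rates for ballistic deposition were obtained on the lattice in \cite{Sep,Pen} and on finite graphs in \cite{AAK,Bra}. The last of these also bounds the rate in terms of the maximum degree. Chatterjee \cite{Cha} proved tightness of the height differences between neighbors for a lattice deposition model. Graphs of predecessors are used for queues with synchronization in \cite{KKS,OR}. We use the estimate of \cite{OR} that bounds a maximum over paths by the sum of their exponential moments. The comparison of growth rates by a local change to an optimal path goes back to van den Berg and Kesten \cite{BK}.

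\item {\bf Distances in small worlds.} The cycle with a random matching was studied by Bollob\'as and Chung \cite{BC}, and the ring with shortcuts by Newman and Watts \cite{NW}. Logistic growth of neighborhoods, and limit laws for the spread from a single source, appear in \cite{NMW,BR,CD}. In our problem the sources are numerous, have different starting times, and depend on the network and on the weights. We therefore need a limit theorem that is uniform over all sparse sets of sources. Its proof uses Sellke's construction for epidemics \cite{Sel}.
\end{enumerate}

Section~\ref{S.Model} defines the model. Section~\ref{S.Analysis} gives the representation of the horizon, the main theorems, and the properties of $F_\lambda$. Section~\ref{S.Num} compares the results with published experiments, Section~\ref{S.Concl} lists what remains open, and Section~\ref{S.Proofs} contains all the proofs.

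\section{Model description}\label{S.Model}

Let $G$ be a connected graph with $N\ge2$ vertices, which we call sites. We write $x\sim y$ for neighbors, and $\mathcal N(x)$ for the set consisting of $x$ and its neighbors. Each site $x$ carries an independent rate one Poisson process $\Pi_x$ on $(0,\infty)$. A pair $(x,s)$ with $s\in\Pi_x$ is an {\em event}, and $s$ is its timestamp.

The simulation proceeds in steps. The local time $\tau_x(t)$ is the timestamp of the first event of $x$ that is still unexecuted after $t$ steps. At step $t+1$, every site in the {\em active set}
\[
A(t)=\{x:\ \tau_x(t)\le\tau_y(t)\text{ for all }y\sim x\}
\]
executes this event, and all other sites idle. Thus each active site increases its local time by a fresh exponential random variable. Starting instead with all local times equal to zero only shifts $t$ by one.

Let $\bar\tau(t)$ be the average of the local times and $\mu(t)$ the empirical distribution of the numbers $\tau_x(t)-\bar\tau(t)$. The squared width and the range are
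\[
w^2(t)=\frac1N\sum_x(\tau_x(t)-\bar\tau(t))^2,\qquad R(t)=\max_x\tau_x(t)-\min_x\tau_x(t).
\]
The utilization is the almost sure limit
\[
u(G)=\lim_{t\to\infty}\frac1t\sum_{k<t}\frac{|A(k)|}{N}=\lim_{t\to\infty}\frac{\tau_x(t)}{t}.
\]
The same rule makes sense on $\Z^d$, where $\tau_0(t)/t$ converges in probability to a constant $u_0=u_0(d)$. These limits are justified in Lemma~\ref{L.Rates}. Simulations give $u_0(1)\approx0.2464$ \cite{KTNR}.

We use $P_G$ and $E_G$ when the network is held fixed. Steady-state quantities are long-run averages: $\langle X\rangle_-$ and $\langle X\rangle_+$ denote the lower and upper limits of $t^{-1}\sum_{k<t}E_G[X(k)]$ as $t\to\infty$.

We consider two random networks. In both, repeated edges are identified.
\begin{enumerate}
\item The {\em matching network} $\mathsf M_N(q)$, $0<q\le1$. Start with the torus $(\Z/n\Z)^d$, where $N=n^d$. Choose $m=2\lfloor qN/2\rfloor$ sites uniformly, call them {\em linked}, and add a uniform perfect matching of these sites.
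\item The {\em shortcut network} $\mathsf S_N(\lambda)$, $\lambda>0$. Start with the ring $\Z/N\Z$ and join each pair of sites by a shortcut, independently, with probability $\lambda/N$.
\end{enumerate}
A property holds {\em with high probability} (w.h.p.) if its probability under the law of the network tends to one as $N\to\infty$, with the other parameters fixed.

\subsection{The predecessor graph}\label{S.Pred}

The order in which events are executed is determined by a directed graph on the events.

\begin{defn}
The event $(y,s')$ is a {\em predecessor} of $(x,s)$ if $y\in\mathcal N(x)$ and $s'<s$. A {\em chain} is a sequence of events, each a predecessor of the next, and its {\em length} is its number of events. The {\em depth} of an event is the largest length of a chain ending at it.
\end{defn}

An event is executed one step after the last of its predecessors. By induction, it is executed at the step equal to its depth. Let $T_x(s)$ be the depth of the last event of $x$ in $(0,s]$, or zero if there is none. At an event of $x$, the value $T_x$ jumps to $1+\max_{y\in\mathcal N(x)}T_y$, which is the rule of ballistic deposition. Moreover,
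\begin{equation}\label{eq:dual}
\tau_x(t)\le s\quad\Longleftrightarrow\quad T_x(s)>t.
\end{equation}
Let $\mathcal F_s$ be generated by the events with timestamps at most $s$. By \eqref{eq:dual}, every $\tau_x(t)$ is a stopping time for $\{\mathcal F_s\}$.

\section{Analysis of the time horizon}\label{S.Analysis}

The stopping time property lets us read the horizon at a fixed step from the bottom up. To state the outcome, give each site $x$ a weight $\omega_x>0$. Let $D(x,y)$ be the least total weight of a path from $x$ to $y$, where the weight of the initial site is not counted.

\begin{theo}\label{T.Rep}
For every finite connected graph $G$ and every $t\ge0$, there are i.i.d.~mean one exponential random variables $\{\omega_x\}$ such that
\begin{equation}\label{eq:edge}
\tau_y(t)\le\tau_x(t)+\omega_y\quad\text{whenever }x\sim y,
\end{equation}
and
\begin{equation}\label{eq:rep}
\tau_y(t)=\min_{x\in A(t)}\{\tau_x(t)+D(x,y)\}\quad\text{for all }y.
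\end{equation}
\end{theo}

The weights are not independent of $A(t)$. Even so, \eqref{eq:edge} shows that the horizon is close to a Lipschitz function on the network, and such functions are concentrated on a small world.

Identity \eqref{eq:rep} says more when few sites are active, since the horizon then records the spread of an infection from a sparse set. Informally, if a fraction $F(r)$ of $\mathsf S_N(\lambda)$ is infected at time $r$, a given site has no shortcut to this set with probability about $e^{-\lambda F(r)}$. Site $0$ is uninfected at time $r$ when no site $j$ acquired such a shortcut by time $r-D_j$. This suggests \eqref{eq:fixed}.

\subsection{Main results}

Our first main theorem concerns the network of \cite{KNGTR}.

\begin{theo}\label{T.Match}
Fix $d\ge1$. There are constants $c,C>0$ and $u_1<u_0$, depending only on $d$, such that for every $q\in(0,1]$ the network $G=\mathsf M_N(q)$ has the following properties w.h.p.
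\begin{enumerate}
\item[(i)] The bound
\begin{equation}\label{eq:expmom}
\sup_{t\ge0}E_G\left[\frac1N\sum_x\exp\left(c\,q^{1/d}|\tau_x(t)-\bar\tau(t)|\right)\right]\le C
\end{equation}
holds for $G$, and for every graph obtained from $G$ by adding edges. In particular, for all $t$,
\[
E_G[w^2(t)]\le Cq^{-2/d}\qquad\text{and}\qquad E_G[R(t)]\le Cq^{-1/d}\log N.
\]
\item[(ii)] The utilization satisfies $1/(e(2d+2))\le u(G)\le u_1$.
\item[(iii)] In steady state, $\langle w^2\rangle_-\ge c\,q^{-2/d}$ and $\langle R\rangle_-\ge c\log N$.
\end{enumerate}
\end{theo}

Parts (i) and (ii) show that the scheme is fully scalable for every $q>0$. Since $u_1$ does not depend on $q$, part (ii) also shows that the utilization of a large network jumps at $q=0$.

The second main theorem identifies the limit for the shortcut network. We write $W_k$ for the Wasserstein distance of order $k$, and identify a distribution with its distribution function.

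\begin{theo}\label{T.Short}
Fix $\lambda>0$ and let $G=\mathsf S_N(\lambda)$. As $N\to\infty$,
\[
u(G)\to0\qquad\text{and}\qquad\left\langle W_k(\mu,F_\lambda)^k\right\rangle_+\to0\quad\text{for every }k\ge1,
\]
in probability. In particular, $\langle w^2\rangle_-$ and $\langle w^2\rangle_+$ converge in probability to $\operatorname{Var}(F_\lambda)$.
\end{theo}

\subsection{Analyzing the limit: a planar differential equation}

The points $D_j-\omega_0$, $j\ne0$, form a Poisson process of rate two, so the expectation in \eqref{eq:fixed} can be computed. This leads to the system
\begin{equation}\label{eq:ode}
F'=1-F-e^{-\lambda F-J},\qquad J'=2\left(1-e^{-\lambda F}\right).
\end{equation}

\begin{theo}\label{T.Limit}
Among distribution functions with mean zero, \eqref{eq:fixed} has exactly one solution $F_\lambda$. Up to translation, it is the first coordinate of the unique positive solution of \eqref{eq:ode} that tends to $(0,0)$ as $r\to-\infty$. Its tails satisfy
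\[
\lim_{r\to-\infty}\frac{\log F_\lambda(r)}{r}=\alpha,\qquad
\lim_{r\to\infty}\frac{-\log(1-F_\lambda(r))}{r}=\min\{1,2(1-e^{-\lambda})\},
\]
where $\alpha$ is the positive root of $\alpha^2+(1-\lambda)\alpha=2\lambda$. Furthermore, as $\lambda\to0$,
\[
F_\lambda(x/\lambda)\to\frac1{1+e^{-2x}}\qquad\text{and}\qquad\lambda^2\operatorname{Var}(F_\lambda)\to\frac{\pi^2}{12}.
\]
\end{theo}

\section{Comparison with numerical experiments}\label{S.Num}

The network called A-$k1$ in \cite{ZS} is a ring with a prescribed number $\lambda N/2$ of shortcuts, and was simulated for $N\le10^5$. The second row below reproduces values from Table III of that paper. The first two have reported errors of nearly 30\%.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\lambda$&0.004&0.008&0.02&0.04&0.08\\ \hline
Squared width&2401&1092&151&46&16.7\\ \hline
$\lambda^2\times$ squared width&0.038&0.070&0.060&0.074&0.107\\ \hline
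\end{tabular}
\end{center}

Over this range the squared width decreases with an effective exponent of about $1.7$. This is closer to our exponent $2$ than to the exponent $1$ of the linear theory. The last row, however, is far below $\pi^2/12\approx0.82$, and the utilization reported for $\lambda=0.02$ is still $0.22$. The simulated systems are therefore far from the limit in Theorem~\ref{T.Short}. This is not surprising, since we obtain the decay of the utilization from sites of large degree, and the maximum degree grows only like $\log N/\log\log N$. The same argument applies when the number of shortcuts is prescribed. Hence the power law fitted in \cite{ZS} to the loss of utilization cannot persist as $N\to\infty$.

\section{Concluding remarks}\label{S.Concl}

Any positive density of random links keeps the local times together, but the way in which the links are assigned decides whether the simulation scales. One link per linked processor preserves a positive utilization, whereas independent shortcuts do not. In neither case can the asymptotic cost be made small by using fewer links.

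We have not determined the limiting distribution for the matching network, where a positive fraction of the sites is active, nor the rate of convergence in Theorem~\ref{T.Short}. The scheme of \cite{KNGTR} in which fixed links are consulted with probability $p<1$ at each step also remains open. Inequality \eqref{eq:edge} fails across such links, so a different argument is needed.

\section{Proofs}\label{S.Proofs}

We first prove Theorem~\ref{T.Rep} and the basic facts about growth rates. Theorem~\ref{T.Match} is then proved in three parts, followed by the results for the shortcut network. Until the end of the proof of Theorem~\ref{T.Match}, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\begin{proof}[Proof of Theorem~\ref{T.Rep}]
We omit $t$ from the notation. For each $y$ let $\nu_y=\min_{x\sim y}\tau_x$, which is a finite stopping time. Define $\omega_y$ so that $\nu_y+\omega_y$ is the first point of $\Pi_y$ after $\nu_y$. The corresponding event has an unexecuted predecessor, so it is itself unexecuted. Therefore $\tau_y\le\nu_y+\omega_y$, which gives \eqref{eq:edge}. If $y\notin A$, then $\tau_y$ is a point of $\Pi_y$ larger than $\nu_y$, and so $\tau_y=\nu_y+\omega_y$.

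Summing \eqref{eq:edge} along paths gives one inequality in \eqref{eq:rep}. For the other, start at $y$ and move to the neighbor with the smallest local time until an active site is reached. The local time decreases strictly at each move, and \eqref{eq:edge} is an equality along this path.

It remains to find the law of the weights. Let $I_y=(\nu_y,\nu_y+\omega_y]$, whose indicator function is predictable. For $\theta_y\ge0$ put
\[
Z(s)=\prod_y(1+\theta_y)^{\Pi_y(I_y\cap(0,s])}\,e^{-\theta_y|I_y\cap(0,s]|}.
\]
This is the stochastic exponential of $\sum_y\int\theta_y1_{I_y}(r)\,(\Pi_y(dr)-dr)$. Each $I_y$ contains exactly one point of $\Pi_y$, so $Z$ is bounded and is a martingale. Letting $s\to\infty$ gives $E_G[\exp(-\sum_y\theta_y\omega_y)]=\prod_y(1+\theta_y)^{-1}$, as required.
\end{proof}

Let $L_x(s)$ be the largest length of a chain in $(0,s]$ whose first event is at a site of $\mathcal N(x)$. If the degrees are at most $\Delta$, the expected number of such chains of length $k$ is at most $((\Delta+1)s)^k/k!$. Hence
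\begin{equation}\label{eq:chains}
P(L_x(s)\ge k)\le\left(\frac{e(\Delta+1)s}{k}\right)^k.
\end{equation}
The next lemma is standard (see \cite{AAK,Bra,Pen}). We include the proof in the form that we need.

\begin{lemma}\label{L.Rates}
\begin{enumerate}
\item[(a)] On a finite connected graph, $\max_xT_x(s)/s$ converges a.s.~to a constant $a(G)\in[1,e(\Delta+1)]$, and $a(H)\le a(G)$ for connected subgraphs $H$. Both limits in the definition of $u(G)$ equal $1/a(G)$, a.s.~and in $L^1$.
\item[(b)] On $\Z^d$, $E[L_0(s)]/s$ converges to a constant $a_0\in[1,\infty)$, and $\tau_0(t)/t\to u_0=1/a_0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The length of the longest chain in an interval is subadditive, so Kingman's theorem gives $a(G)$. The upper bound follows from \eqref{eq:chains}. The events of a single site form a chain, and chains in $H$ are chains in $G$, which gives the other two inequalities. By \eqref{eq:dual}, $\min_x\tau_x(t)/t\to1/a(G)$. By \eqref{eq:edge}, $R(t)$ is at most a sum of $N$ exponential variables, so $R(t)/t\to0$ a.s.~by the Borel--Cantelli lemma. Thus $\tau_x(t)/t\to1/a(G)$. The convergence holds in $L^1$ because $\tau_x(t)$ is at most the $(t+1)$th point of $\Pi_x$. Finally, the number of steps at which $x$ has been active is the number of points of $\Pi_x$ below $\tau_x(t)$, which is asymptotic to $\tau_x(t)$.

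(b) Take an optimal chain for $L_0(s)$, and continue from its last site with an optimal chain in $(s,s+s']$. An empty chain is taken to end at $0$. This shows that $L_0(s+s')$ is at least $L_0(s)$ plus an independent copy of $L_0(s')$. Hence $E[L_0(s)]/s$ converges to its supremum $a_0$, which is finite by \eqref{eq:chains}. Repeated concatenation and the law of large numbers give $\liminf L_0(s)/s\ge a_0$ a.s. Together with $E[L_0(s)]\le a_0s$, this gives $L_0(s)/s\to a_0$ in $L^1$.

By time reversal, $L_0(s)$ has the law of the largest length $L'(s)$ of a chain in $(0,s]$ that ends in $\mathcal N(0)$. If site $0$ has an event in $(s,s+\sqrt s]$, then $T_0(s)\le L'(s)\le T_0(s+\sqrt s)$. So $T_0(s)/s\to a_0$ in probability, and \eqref{eq:dual} completes the proof.
\end{proof}

We next show that Lipschitz functions on the matching network are concentrated. The starting point is the well-known expansion of a cycle with a random matching.

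\begin{lemma}\label{L.Expand}
Let $\Gamma$ be the multigraph formed by a cycle of even length $m$ and a uniform perfect matching. There is an absolute constant $h>0$ such that, with probability tending to one, every set $S$ of at most $m/2$ vertices has at least $h|S|$ neighbors outside $S$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. We count sets of size $s\le m/2$ with at most $\eta s$ boundary edges. Up to complementation, a set is determined by its boundary edges on the cycle. There are thus at most $2(em/(\eta s))^{\eta s}$ candidates.

For a given candidate, reveal one at a time the partners of its still unmatched vertices. There are at least $s/2$ such steps. After $j$ internal and $k$ external pairs, the next partner is internal with probability
\[
\frac{s-2j-k-1}{m-2j-2k-1}\le\frac sm.
\]
The probability of at most $\eta s$ external pairs is therefore at most $(e/\eta)^{\eta s}(s/m)^{(1/2-\eta)s}$. The expected number of sets being counted is at most
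\[
2\sum_{1\le s\le m/2}\left[(e/\eta)^{2\eta}(s/m)^{1/2-2\eta}\right]^s.
\]
For small $\eta$ the brackets are bounded by a constant less than one, and each term tends to zero. The sum tends to zero by dominated convergence. Since the degrees are three, we may take $h=\eta/3$.
\end{proof}

\begin{prop}\label{P.Conc}
W.h.p., for every function $\varphi$ that is $1$-Lipschitz for the graph distance of $\mathsf M_N(q)$, there is a number $b$ such that
\[
\frac1N\sum_x\exp\left(c\,q^{1/d}|\varphi(x)-b|\right)\le C.
\]
\end{prop}

\begin{proof}
Let $\ell=\lceil q^{-1/d}\rceil$. Cut each coordinate circle into intervals with between $\ell$ and $2\ell$ points. The resulting boxes form a product of cycles, which has a Hamiltonian cycle. List all sites in cyclic order, box by box along this cycle. Two sites that are $g$ places apart in the list lie in boxes at most $1+g/\ell^d$ places apart. Their distance in the torus is therefore at most
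\begin{equation}\label{eq:list}
2d\ell(2+qg).
\end{equation}

Let $v_1,\dots,v_m$ be the linked sites in this order, with $v_1$ chosen uniformly among them. Let $g_i$ be the number of places from $v_i$ to $v_{i+1}$. The vector $(g_i)$ is a uniform composition of $N$ into $m$ parts. It is independent of the multigraph $\Gamma$ on $\{1,\dots,m\}$ formed by the cycle and the matching. Give the $i$th cycle edge the length $2+qg_i$, and every matching edge the length $1$. By \eqref{eq:list}, the network distance between the ends of a path in $\Gamma$ is at most $2d\ell$ times its length.

The sum of any $k$ of the gaps exceeds an integer $x<N$ with the probability that fewer than $k$ of the $x$ sites following $v_1$ are linked. This count is hypergeometric, with mean at least $qx/2$ for large $N$. Chernoff's bound, which is valid for sampling without replacement \cite{Hoe}, shows that the probability is at most $e^{-qx/16}$ when $x\ge4k/q$.

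For an integer $r\ge1$, call a vertex {\em $r$-bad} if some self-avoiding path from it has at most $r$ edges and length greater than $\kappa r$. There are at most $4^r$ such paths to consider. For a large absolute constant $\kappa$, each vertex is therefore $r$-bad with probability at most $e^{-2r}$, given $\Gamma$. We claim that w.h.p.
\begin{equation}\label{eq:bad}
\#\{r\text{-bad vertices}\}\le me^{-r}\qquad\text{for all }r\ge1.
\end{equation}
By Markov's inequality, the values $r>r_0$ contribute a failure probability of at most $\sum_{r>r_0}e^{-r}$. For fixed $r$, the badness of a vertex depends on boundedly many gaps, and these sets of gaps are disjoint for all but $O(m)$ pairs of vertices. The gaps are exchangeable, and any fixed number of them are asymptotically independent. The count thus has variance $o(m^2)$ given $\Gamma$, and Chebyshev's inequality handles $r\le r_0$. Letting $r_0\to\infty$ proves the claim. Since $qg_i>\kappa r$ makes $i$ an $r$-bad vertex, \eqref{eq:bad} also gives $\sum_ig_i^2\le Cm/q^2$.

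Assume \eqref{eq:bad} and the conclusion of Lemma~\ref{L.Expand}. Let $b$ be a median of $\varphi(v_1),\dots,\varphi(v_m)$. By expansion, at most $m(1+h)^{-r}$ vertices are more than $r$ edges away from any given set of size at least $m/2$. Hence all but $3me^{-cr}$ vertices are not $r$-bad and are within $r$ edges of both $\{\varphi\le b\}$ and $\{\varphi\ge b\}$. For such a vertex $i$ we have $|\varphi(v_i)-b|\le2d\ell\kappa r$. By \eqref{eq:list}, the $g_i$ consecutive sites beginning with $v_i$ then satisfy $|\varphi-b|\le4d\ell\kappa r$. By the Cauchy--Schwarz inequality, the number of remaining sites is at most
\[
(3me^{-cr})^{1/2}\Big(\sum_ig_i^2\Big)^{1/2}\le CNe^{-cr/2}.
\]
This holds for all $r\ge1$, and $\ell\le2q^{-1/d}$. Summing over $r$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Match} {\bf (Upper bounds)}]
Let $G$ contain $\mathsf M=\mathsf M_N(q)$ as a spanning subgraph. Fix $t$, and take the weights given by Theorem~\ref{T.Rep} for $G$. Put $\Delta=2d+1$ and $\beta=2\log(4\Delta)$. Define
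\[
\xi_x=\max\sum_{i=1}^k(\omega_{x_i}-\beta),
\]
where the maximum is over self-avoiding paths $x=x_0,\dots,x_k$ in $\mathsf M$, including the path with $k=0$. We bound this maximum by exponential moments, as in \cite{OR}. Since $E[e^{\omega_x/2}]=2$,
\begin{equation}\label{eq:xi}
P_G(\xi_x>r)\le e^{-r/2}\sum_{k\ge1}\left(2\Delta e^{-\beta/2}\right)^k=e^{-r/2},\qquad r\ge0.
\end{equation}
By \eqref{eq:edge},
\begin{equation}\label{eq:lip}
\tau_y\le\tau_x+\xi_x+\beta\operatorname{dist}_{\mathsf M}(x,y)\qquad\text{for all }x,y.
\end{equation}
Let $\varphi(y)$ be the minimum over $x$ of the right side of \eqref{eq:lip}. Then $\varphi$ is $\beta$-Lipschitz and $\tau_y\le\varphi(y)\le\tau_y+\xi_y$. Apply Proposition~\ref{P.Conc} to $\varphi/\beta$. Together with \eqref{eq:xi} and the Cauchy--Schwarz inequality, it gives a random number $b$ such that
\[
E_G\Big[\frac1N\sum_xe^{2\theta|\tau_x-b|}\Big]\le C,\qquad\theta=c\,q^{1/d}.
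\]
Jensen's inequality gives
\[
\frac1N\sum_xe^{\theta|\tau_x-\bar\tau|}\le\Big(\frac1N\sum_xe^{\theta|\tau_x-b|}\Big)^2\le\frac1N\sum_xe^{2\theta|\tau_x-b|}.
\]
This proves \eqref{eq:expmom}, and with it the bound on $w^2$. It also gives $E_G[\max_x|\tau_x-\bar\tau|]\le\theta^{-1}\log(CN)$, which bounds the range.
\end{proof}

The jump in the utilization is caused by a finite subgraph. The {\em comb} over a set of lattice sites is obtained by attaching a new leaf to each of them.

\begin{prop}\label{P.Comb}
There is a finite box in $\Z^d$ whose comb $H$ satisfies $a(H)>a_0$.
\end{prop}

\begin{proof}
Work first on $\Z^d\times(0,s]$ with $s\ge1$. Call a chain {\em optimal} if it starts in $\mathcal N(0)$ and has length $L=L_0(s)$. Call two events a {\em good pair} if they are at the same site, their timestamps differ by an amount in $[\eta,2\eta]$, and they are consecutive members of every optimal chain. We show that, for small $\eta=\eta(d)$,
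\begin{equation}\label{eq:pairs}
E[\#\{\text{good pairs}\}]\ge\eta s/2.
\end{equation}
By the bivariate Mecke formula \cite[Theorem 4.4]{LP}, the left side is the sum over $x$ of the integral over $r<r'$ of the probability that $(x,r)$ and $(x,r')$ form a good pair after being added to the Poisson processes.

Fix an optimal chain $(x_1,r_1),\dots,(x_L,r_L)$, and set $x_0=0$, $r_0=0$ and $r_{L+1}=s$. Call $r\in(r_j,r_{j+1})$ {\em free} if $r+2\eta<s$ and $\mathcal N(x_j)$ has no event in $(r,r+2\eta]$. For such an $r$ and any $r'\in[r+\eta,r+2\eta]$, add the events $(x_j,r)$ and $(x_j,r')$. This creates a chain of length $L+2$, so every new optimal chain uses one of the added events. No event of $\mathcal N(x_j)$ lies between them, so an optimal chain that uses one must use both, consecutively. They therefore form a good pair.

Let $Y$ be the number of events in $\bigcup_j\mathcal N(x_j)\times(r_j,r_{j+1}]$. The times that are not free have total length at most $2\eta(Y+1)$. These $Y$ events form a chain for the graph in which sites at distance at most two are adjacent. Thus $E[Y]\le Cs$ by \eqref{eq:chains}. For small $\eta$ the free times have expected length at least $s/2$, and \eqref{eq:pairs} follows.

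Now choose an optimal chain uniformly at random, and attach a leaf to every lattice site. Between the two events of a good pair, the corresponding leaf has an event with conditional probability at least $1-e^{-\eta}$. Insert such an event whenever there is one. This gives a chain in the comb with expected length at least $E[L_0(s)]+\eta(1-e^{-\eta})s/2$. Fix $s$ so large that this exceeds $a_0s$. Next replace the chain by the empty one, ending at $0$, if its lattice part leaves $[-\rho,\rho]^d$. For large $\rho$ its expected length is still $a's$ with $a'>a_0$. Its last site is a lattice site with a bounded, symmetric distribution.

Concatenate $k$ chains of this kind over consecutive intervals of length $s$, each started from the last site of the previous one. Their lengths and displacements form an i.i.d.~sequence. With probability tending to one, the concatenation stays in the comb $H_k$ over $[-k^{2/3},k^{2/3}]^d$. So the expected value of $L_0(ks)$, computed in $H_k$, is at least $a'ks-o(k)$.

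From any site of $H_k$, a chain can return to $0$ by waiting for the next event at each site of a shortest path. This takes mean time $O(k^{2/3})$. Alternating optimal chains of duration $ks$ with these returns, the renewal reward theorem gives
\[
a(H_k)\ge\frac{a'ks-o(k)}{ks+O(k^{2/3})}.
\]
The right side exceeds $a_0$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Match} {\bf (Utilization)}]
The lower bound is Lemma~\ref{L.Rates}(a) with $\Delta=2d+1$. For the upper bound, let $H$ be as in Proposition~\ref{P.Comb} and put $u_1=1/a(H)<u_0$. The torus contains order $N$ disjoint copies of the box underlying $H$. Each is entirely linked with probability bounded away from zero, and these events are asymptotically pairwise independent. W.h.p.~at least one copy is entirely linked. Given the linked set, the probability that two sites of the first such copy are matched together is $O(1/m)$. Hence w.h.p.~$G$ contains $H$, and $u(G)\le u_1$.
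\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Match} {\bf (Lower bounds)}]
Assume that $G$ satisfies part (ii), and put $\delta=(u_0-u_1)/4$. Let $k\ge k_0$, where $k_0$ is a large constant depending only on $d$. Suppose that the box $\Lambda=x+[-2k,2k]^d$ contains no linked site. Let $\sigma(t)$ be the smallest value of $\tau_y(t)$ among sites within distance $k$ of $x$, attained at $Y(t)$. Then $\sigma(t)$ is a stopping time.

The event $(x,\tau_x(t+k))$ has depth at least $t+k+1$. The last $k+1$ events of a longest chain ending there are unexecuted after $t$ steps, and lie within distance $k$ of $x$. Their timestamps are therefore at least $\sigma(t)$. So the interval $(\sigma(t),\tau_x(t+k)]$ contains a chain of length $k$ ending at $x$. By the strong Markov property, $\tau_x(t+k)-\sigma(t)$ is stochastically larger than $\tau_0(k-1)$ on $\Z^d$. Lemma~\ref{L.Rates}(b) now gives
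\[
E_G[\tau_x(t+k)-\sigma(t)]\ge(u_0-\delta)k\qquad\text{for all }t.
\]
By Lemma~\ref{L.Rates}(a), the long-run average of $E_G[\tau_x(t+k)-\tau_x(t)]$ is $ku(G)\le ku_1$. Subtracting, we obtain
\begin{equation}\label{eq:slope}
\langle\tau_x-\sigma\rangle_-\ge3\delta k.
\end{equation}

Let $z\in\Z^d$ satisfy $|z|_1\le\delta k/(2\beta)$. By \eqref{eq:edge}, $E_G[\tau_x-\tau_{x+z}]\le|z|_1\le\delta k$. By \eqref{eq:xi} and \eqref{eq:lip},
\[
E_G[\tau_{Y+z}-\sigma]\le\beta|z|_1+E_G\Big[\max_{y\in\Lambda}\xi_y\Big]\le\frac{\delta k}2+C\log k\le\delta k.
\]
Together with \eqref{eq:slope} and Jensen's inequality, this gives $\langle(\tau_{x+z}-\tau_{Y+z})^2\rangle_-\ge\delta^2k^2$. There are at least $ck^d$ choices of $z$, and
\[
\sum_z(\tau_{x+z}-\tau_{Y+z})^2\le4\sum_{y\in\Lambda}(\tau_y-\bar\tau)^2.
\]
Hence $\Lambda$ contributes at least $ck^{d+2}$ to $N\langle w^2\rangle_-$.

Take $k=\lfloor q^{-1/d}\rfloor$, and suppose that $q$ is small enough that $k\ge k_0$ and $q\le1/2$. A given box has no linked site with probability tending to $(1-q)^{(4k+1)^d}\ge c$. By Chebyshev's inequality, w.h.p.~there are at least $cN/k^d$ disjoint boxes of this kind. Therefore $\langle w^2\rangle_-\ge ck^2\ge c\,q^{-2/d}$.

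For the remaining values of $q$, a constant lower bound suffices. Given the first $t$ steps, the active sites receive independent increments of variance one. So $E_G[w^2(t+1)]\ge(1-1/N)E_G|A(t)|/N$, and $\langle w^2\rangle_-\ge u(G)/2$.

Finally, $\max_x\tau_x(t+1)-\min_x\tau_x(t)$ is at least the largest of these increments. Its conditional mean is thus at least $\sum_{j\le|A(t)|}1/j\ge(|A(t)|/N)\log N$. The minimum advances at long-run rate $u(G)$, so $\langle R\rangle_-\ge u(G)(\log N-1)$.
\end{proof}

We turn to the shortcut network, beginning with the limiting equation.

\begin{proof}[Proof of Theorem~\ref{T.Limit} {\bf (Existence, uniqueness and tails)}]
For a distribution function $F$ with finite mean, put
\[
J(r)=2\int_{-\infty}^r\left(1-e^{-\lambda F(s)}\right)ds,\qquad S(r)=e^{-\lambda F(r)-J(r)}.
\]
Condition on $\omega_0$ and use the Laplace functional of the Poisson process $\{D_j-\omega_0\}_{j\ne0}$. Equation \eqref{eq:fixed} becomes
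\begin{equation}\label{eq:conv}
1-F(r)=\int_0^\infty e^{-s}S(r-s)\,ds.
\end{equation}
Any solution is continuous, hence continuously differentiable. Then $(F,J)$ solves \eqref{eq:ode} and tends to $(0,0)$ as $r\to-\infty$.

The linearization of \eqref{eq:ode} at the origin has matrix $\left(\begin{smallmatrix}\lambda-1&1\\2\lambda&0\end{smallmatrix}\right)$, with determinant $-2\lambda$. The origin is thus a saddle. Its positive eigenvalue is $\alpha$, with eigenvector $(\alpha,2\lambda)$. By the unstable manifold theorem, exactly two nonconstant orbits tend to the origin as $r\to-\infty$. They are tangent to $\pm(\alpha,2\lambda)$, and only one has $F\ge0$. This proves uniqueness up to translation, and the mean fixes the translation.

Conversely, follow the positive orbit. Near the origin $F'>0$. Since $F''=-F'+S(\lambda F'+J')$, at a first zero of $F'$ we would have $F''=SJ'>0$, which is impossible. So $F$ increases, $F=1-S-F'<1$, and the orbit exists for all $r$. The function $J'$ is positive and increasing, so $S$ decays exponentially. Integrating the first equation in \eqref{eq:ode} gives \eqref{eq:conv}, and hence $1-F$ decays exponentially.

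Tangency to the eigenvector gives $F'/F\to\alpha$ as $r\to-\infty$. Thus $F$ is a distribution function with finite mean that solves \eqref{eq:fixed}, and its left tail is as stated. The right tail follows from \eqref{eq:conv}, because $J'(r)\to2(1-e^{-\lambda})$ as $r\to\infty$.
\end{proof}

For $K\ge1$, define the truncated operator
\[
\Psi_KF(r)=1-E\Big[\exp\Big(-\lambda\sum_{|j|\le K}F(r-D_j)\Big)\Big].
\]
It commutes with translations. We write $F^\circ$ for the translate of $F$ with mean zero.

\begin{lemma}\label{L.Stable}
For every $B\ge1$ and $\delta>0$ there is a $K$ such that every distribution function with variance at most $B$ and $\|F-\Psi_KF\|_\infty\le45B/K$ satisfies $W_1(F^\circ,F_\lambda)\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a centered counterexample $F_K$ for every $K$. The variances are bounded, so a subsequence converges in $W_1$ to a centered distribution $F$. Fix $r$. Each $D_j$ has a density, so $F_K(r-D_j)\to F(r-D_j)$ a.s.~along the subsequence. For $|j|>2|r|$, Chebyshev's inequality gives
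\[
E[F_K(r-D_j)]\le P(D_j<|j|/2)+\frac{B}{(|j|/2-r)^2}.
\]
This bound is summable in $j$ and does not depend on $K$. Hence $1-\Psi_KF_K(r)$ converges to the right side of \eqref{eq:fixed}. So $F$ solves \eqref{eq:fixed} at its continuity points, and everywhere by the continuity of the right side of \eqref{eq:conv}. Thus $F=F_\lambda$, a contradiction.
\end{proof}

A {\em source configuration} is a nonempty set of sites $A$ together with starting times $(b_x)_{x\in A}$. Its {\em profile} is $\varphi(y)=\min_{x\in A}\{b_x+D(x,y)\}$. The next estimate is exponential in $N$, which will allow a union bound over source configurations.

\begin{prop}\label{P.FPP}
Give $\mathsf S_N(\lambda)$ independent mean one exponential site weights. For every $B\ge1$ and $\delta>0$ there are $\epsilon_0,c_0>0$ with the following property for all large $N$. For any deterministic source configuration with $|A|\le\epsilon_0N$, the empirical distribution $F$ of its profile satisfies
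\[
P\left(\operatorname{Var}(F)\le B,\ W_1(F^\circ,F_\lambda)>\delta\right)\le e^{-c_0N}.
\]
The probability is over the network and the weights.
\end{prop}

\begin{proof}
Take $K$ from Lemma~\ref{L.Stable}, and let $\epsilon_0=1/(K(2K+1))$.

Condition on the weights, and reach the sites in increasing order of $\varphi$, as in Dijkstra's algorithm, breaking ties by a fixed rule. When a site is reached, reveal its shortcuts to those unreached sites for which no shortcut has been found yet. This information determines the next site to be reached, because only the first shortcut found to a site can affect its value. Each pair is examined at most once.

Every site $y$ thus undergoes one trial with success probability $\lambda/N$ for each site reached, until a trial succeeds or $y$ is reached. Extend these sequences by independent trials, and let $Q_y$ be the index of the first success. The $Q_y$ are i.i.d.~geometric variables, independent of the weights; this is the construction of \cite{Sel}. Let $\varphi_{(k)}$ be the $k$th smallest value of $\varphi$, with $\varphi_{(k)}=\infty$ for $k>N$, and set $b_y=\infty$ off $A$. Then
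\begin{equation}\label{eq:sellke}
\varphi(y)=\min\left\{b_y,\ \omega_y+\min\left(\varphi(y-1),\varphi(y+1),\varphi_{(Q_y)}\right)\right\}.
\end{equation}
Indeed, if a shortcut to $y$ is found before $y$ is reached, its other end has value $\varphi_{(Q_y)}$. If none is found, then $\varphi_{(Q_y)}\ge\varphi(y)$ and this term plays no role.

Let $D_{x,j}$ be the sum of the weights on the ring from $x$ to $x+j$, both included. For a function $f:[0,\infty)\to[0,1]$, define the event
\[
\mathcal E_x(f)=\{Q_{x+j}\le Nf(D_{x,j})\text{ for some }|j|\le K\}.
\]
Put $f_r(s)=F(r-s)$. Since $\varphi_{(Q)}\le s$ if and only if $Q\le NF(s)$, \eqref{eq:sellke} shows that $\mathcal E_x(f_r)$ implies $\varphi(x)\le r$.

Conversely, suppose that $\varphi(x)\le r$ and $\mathcal E_x(f_r)$ fails. Follow the minimizers in \eqref{eq:sellke} from $x$. The values decrease strictly, so this walk cannot turn back. Either it meets a source within distance $K$, or $\varphi(x)-\varphi(x\pm(K+1))=D_{x,\pm K}$ for one choice of sign. Hence $x$ belongs to one of the following three sets, none of which depends on $r$.
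\begin{enumerate}
\item Sites within distance $K$ of $A$ on the ring. There are at most $N/K$ of these.
\item Sites with $|\varphi(x)-\varphi(x\pm(K+1))|\ge K/2$ for some sign. If $\operatorname{Var}(F)\le B$, there are at most $32BN/K^2$ of these.
\item Sites with $\min(D_{x,K},D_{x,-K})<K/2$. Their expected number is at most $8N/K$, by Chebyshev's inequality.
\end{enumerate}
Each weight affects the third condition at no more than $2K+1$ sites. By the bounded differences inequality, the third set has at most $9N/K$ sites, except with exponentially small probability.

It remains to count the events $\mathcal E_x(f)$. For fixed $f$, the probability of $\mathcal E_x(f)$ converges to
\[
\psi(f)=1-E\Big[\exp\Big(-\lambda\sum_{|j|\le K}f(D_j)\Big)\Big].
\]
Each pair $(\omega_y,Q_y)$ affects at most $2K+1$ of these events. Their empirical frequency is therefore within $1/K$ of $\psi(f)$, again except with exponentially small probability.

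The $D_j$ have continuous distributions. So there is a finite family of pairs of step functions $f^-\le f^+$ with $\psi(f^+)-\psi(f^-)\le1/K$, such that every nonincreasing $f$ lies between the members of some pair. The event $\mathcal E_x(f)$ is increasing in $f$. Outside an event of exponentially small probability, the frequency is thus within $2/K$ of $\psi(f)$ for all nonincreasing $f$ simultaneously. This applies to the random functions $f_r$, and $\psi(f_r)=\Psi_KF(r)$.

The exceptional probabilities depend only on $N$, $K$ and $\lambda$. Outside the exceptional events, $\operatorname{Var}(F)\le B$ implies
\[
\|F-\Psi_KF\|_\infty\le\frac{1+32B+9+2}{K}\le\frac{45B}K.
\]
Lemma~\ref{L.Stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Short}]
On a star with $k$ leaves, form a chain by following, between consecutive events of the center, the leaf with the most events. The growth rate of the star is therefore at least the expected maximum of $k$ Poisson variables that are conditionally independent given a common exponential mean. This tends to infinity with $k$. The maximum degree of $G$ tends to infinity in probability, so $u(G)\to0$ by Lemma~\ref{L.Rates}(a).

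Next consider the shortcuts that share no endpoint with another shortcut. W.h.p.~they cover $(\lambda e^{-\lambda}+o(1))N$ sites, and given their number they form a uniform partial matching. Hence $G$ can be coupled to contain $\mathsf M_N(q)$ w.h.p., with $d=1$ and $q=\lambda e^{-\lambda}/2$. By Theorem~\ref{T.Match}(i), w.h.p.
\begin{equation}\label{eq:ui}
\sup_tE_G\Big[\int e^{cq|r|}\,\mu(t)(dr)\Big]\le C,
\end{equation}
with absolute constants $c$ and $C$.

Fix $B\ge1$ and $\delta\in(0,1)$. Take $\epsilon_0$ and $c_0$ from Proposition~\ref{P.FPP}, applied with $4B$ and $\delta$. Let $\mathcal C$ be the family of source configurations with $|A|\le\epsilon N$, all $b_x\in\delta\Z$, and $\sum_{x\in A}|b_x|\le2BN$. Then
\[
|\mathcal C|\le\sum_{j\le\epsilon N}\binom Nj2^j\binom{j+\lfloor2BN/\delta\rfloor}{j}.
\]
We fix $\epsilon\le\epsilon_0$ so small that this is at most $e^{c_0N/2}$ for large $N$. Let $\mathcal B$ be the set of pairs $(G,\omega)$ for which some profile from $\mathcal C$ has $\operatorname{Var}(F)\le4B$ and $W_1(F^\circ,F_\lambda)>\delta$. By the union bound, $P(\mathcal B)\le e^{-c_0N/2}$. Hence $\gamma(G)=P(\mathcal B\mid G)$ tends to zero in probability.

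Now fix $t$ and use the weights of Theorem~\ref{T.Rep}. They are i.i.d.~exponential given $G$, so $(G,\omega)\in\mathcal B$ with $P_G$-probability $\gamma(G)$, whatever the value of $t$. Suppose that $w^2(t)\le B$, $|A(t)|\le\epsilon N$ and $(G,\omega)\notin\mathcal B$. For $x\in A(t)$, round $\tau_x(t)-\bar\tau(t)$ to the nearest point $b_x$ of $\delta\Z$. Then $\sum|b_x|\le(\sqrt B+1)N\le2BN$, so this configuration belongs to $\mathcal C$. By \eqref{eq:rep}, its profile is uniformly within $\delta$ of $\tau(t)-\bar\tau(t)$, and in particular has variance at most $4B$. It follows that $W_1(\mu(t),F_\lambda)\le3\delta$.

Markov's inequality and \eqref{eq:ui} now give, w.h.p.,
\[
\left\langle1\{W_1(\mu,F_\lambda)>3\delta\}\right\rangle_+\le\frac{C}{q^2B}+\frac{u(G)}\epsilon+\gamma(G).
\]
Let $N\to\infty$ and then $B\to\infty$. The left side tends to zero in probability for every $\delta$. With \eqref{eq:ui}, this gives $\langle W_1(\mu,F_\lambda)\rangle_+\to0$ in probability. Finally, the quantile coupling and the Cauchy--Schwarz inequality give $W_k^k\le(W_1\,W_{2k-1}^{2k-1})^{1/2}$. The mean of $W_{2k-1}(\mu(t),F_\lambda)^{2k-1}$ is bounded, by \eqref{eq:ui} and the exponential tails of $F_\lambda$. This proves the statement for every $k$.
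\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Limit} {\bf (Sparse shortcuts)}]
Let $f_\lambda(x)=F_\lambda(x/\lambda)$. For $\lambda\le1$ we have $q\ge\lambda/6$ in \eqref{eq:ui}. Theorem~\ref{T.Short} and Fatou's lemma therefore give $\int e^{c|x|}\,df_\lambda(x)\le C$, with constants that do not depend on $\lambda$. So the family $\{f_\lambda\}$ is tight, and its moments are uniformly integrable.

Let $f$ be a subsequential weak limit as $\lambda\to0$. It has mean zero. By dominated convergence,
\[
J(x/\lambda)=2\int_{-\infty}^x\frac{1-e^{-\lambda f_\lambda(y)}}{\lambda}\,dy\longrightarrow2\int_{-\infty}^xf(y)\,dy,
\]
locally uniformly in $x$. Passing to the limit in \eqref{eq:conv} gives $1-f(x)=\exp(-2\int_{-\infty}^xf)$, and hence $f'=2f(1-f)$. The only centered distribution that solves this equation is $f(x)=1/(1+e^{-2x})$, whose variance is $\pi^2/12$.
\end{proof}

\end{document}
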